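\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal range for local boundedness]{The optimal range for local boundedness in parabolic double-phase equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that energy solutions to parabolic double-phase equations, with a coefficient that is $\alpha$-H\"older continuous in space, are locally bounded when $q\le p+\frac{2p}{n}+\frac{2\alpha}{n-1}$. For every larger $q$ the model equation has an unbounded solution. The bound comes from a two-point energy estimate. In the counterexample, a moving branched network of the $q$-phase carries a peak across the domain almost without loss.
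\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the local boundedness of solutions to
\begin{equation}\label{model}
\pa_t u-\dv\bigl(|\na u|^{p-2}\na u+a(x,t)|\na u|^{q-2}\na u\bigr)=0
\end{equation}
and, more generally, to
\begin{equation}\label{eq}
\pa_t u-\dv\mA(x,t,u,\na u)=0\quad\text{in}\quad\Om_T
\end{equation}
under the structure conditions of Section~\ref{sec:prelim}. Throughout, $n\ge2$ and $\frac{2n}{n+2}<p<q<\infty$. The coefficient $a\ge0$ is bounded and $\alpha$-H\"older continuous in $x$, uniformly in $t$, for some $\alpha\in[0,1]$. The value $\alpha=0$ means that $a$ is merely measurable. We show that the critical exponent is
\begin{equation}\label{qstar}
q_*=p+\frac{2p}{n}+\frac{2\alpha}{n-1}.
\end{equation}

For elliptic problems with $(p,q)$-growth and measurable coefficients the corresponding question is settled. Giaquinta~\cite{Gia} and Marcellini~\cite{Ma} found unbounded minimizers, and Hirsch and Sch\"affner~\cite{HS} proved boundedness in the complementary range $\frac1p-\frac1q\le\frac1{n-1}$. The dimension $n-1$ enters through cutoff functions adapted to the solution, a device of Bella and Sch\"affner~\cite{BS}. For double-phase functionals, boundedness leads to gradient H\"older continuity when $q\le p+\alpha$, see~\cite{CM}.

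Bounded solutions of parabolic double-phase equations are also regular when $2\le p<q\le p+\alpha$. Kim, Moring and S\"arki\"o~\cite{KMS} proved that they are H\"older continuous if $a\in C^{\alpha,\alpha/2}$ and $\na u\in L^q$, and higher integrability is treated in~\cite{CGK}. Boundedness is a hypothesis in~\cite{KMS} because this range can exceed the range $q\le p+\frac{2p}{n}$ of Singer's boundedness theorem~\cite{Si}; see also~\cite{KO}. The elliptic result suggests that $n$ could be replaced by $n-1$ here, and this was done in~\cite{AT} under an additional assumption on the solution. To our knowledge, none of these parabolic conditions has been shown to be optimal. The lack of counterexamples is pointed out for anisotropic equations in~\cite{CMV}.

Our results concern \emph{energy solutions}. These are weak solutions of finite energy for which truncations of $u$ can be used in test functions, see Definition~\ref{def}. Every weak solution of finite energy has this property if $q\le p+\alpha$ or if $\na u\in L^q_{\rm loc}$.

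\begin{theorem}\label{thm1}
Assume \eqref{structure} and \eqref{coef}, and let $q\le q_*$. Then every energy solution to \eqref{eq} is locally bounded in $\Om_T$. If $q<q_*$, then for every compact set $D\subset\Om_T$,
$$
\sup_D|u|\le c\Bigl(1+\sup_{0<t<T}\int_\Om u^2\,\d x+\iint_{\Om_T}\bigl(|\na u|^p+a|\na u|^q\bigr)\,\d x\d t\Bigr)^{\kappa},
$$
where $\kappa=\kappa(n,p,q,\alpha)$ and $c$ depends only on the data, $D$ and $\Om_T$.
\end{theorem}

The range cannot be enlarged, not even for the model equation with a coefficient that is also H\"older continuous in time. Let
$$
\beta_*=\frac{\alpha n}{n+(n-1)\bigl(p+\frac n2(p-2)\bigr)},
$$
which is positive when $\alpha>0$.

\begin{theorem}\label{thm2}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $q>q_*$ and $\beta=\beta_*$;
\item[(ii)] $q>p+\frac{2(p+\alpha)}{n-1}$ and $\beta=\frac\alpha2$.
\end{enumerate}
Then there are a coefficient $0\le a\in C^{\alpha,\beta}$ and an energy solution $u\ge0$ to \eqref{model} in $B_2\times(-1,1]$ which is unbounded in every neighborhood of $(0,0)$. Moreover, $\na u\in L^q(B_2\times(-1,t))$ for every $t<0$.
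\end{theorem}

For $\alpha=0$ this shows that the bound $q\le p+\frac{2p}n$ is optimal, so the elliptic gain of one dimension has no counterpart for time-dependent measurable coefficients. For $\alpha>0$ the gain survives, but only in the term that contains $\alpha$. There is also a consequence for linear equations. Taking $p=2$, $\alpha=0$ and $b=1+a|\na u|^{q-2}$, we obtain for every $s<\frac{n+2}2$ a scalar coefficient $1\le b\in L^s$ for which $\pa_tu=\dv(b\na u)$ has an unbounded solution of finite energy.

The two theorems show when the boundedness hypothesis of~\cite{KMS} can be dropped.

\begin{corollary}\label{cor}
Let $\alpha\in(0,1]$, $2<p<q\le p+\alpha$ and $a\in C^{\alpha,\alpha/2}$. If $q\le q_*$, and in particular if $n\le 2+\frac{2p}\alpha$, then every weak solution to \eqref{eq} is locally H\"older continuous. If $n>3+\frac{2p}\alpha$ and $q=p+\alpha$, then \eqref{model} has, for some such $a$, a weak solution which is not locally bounded.
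\end{corollary}

The exponent $q_*$ results from comparing two time scales. Suppose that $u$ is of size $M$ on a set of measure $m\approx M^{-2}$. The $p$-phase dissipates such a peak within the time $M^{2-p}m^{p/n}$. If the $q$-phase occupies channels of thickness $h$, then $a\approx h^\alpha$ there, and transport over a unit distance takes the time $M^{2-q}h^{-\alpha}$. The main point is that the best usable thickness is $h=m^{1/(n-1)}$. With this value the two times agree exactly when $q=q_*$.

To exclude thicker channels we differentiate in time a localized version of $\iint|u(x,t)-u(y,t)|\,\d x\d y$. This gives an energy estimate in which the energy density at $x$ is weighted by the measure of the set where $u$ is close to $u(x,t)$. The weight is large on a thick channel. The functional is in the spirit of Glimm's interaction potential~\cite{Gl}.

To show that the thickness $m^{1/(n-1)}$ can be used, we surround the peak by many nested conducting shells separated by insulating layers, and let this pattern move. Each shell passes heat from its rear to its front at almost constant temperature, through a hierarchy of veins. The idea of carrying a singularity into the domain before it is dissipated appears in the work of Albritton and Dong~\cite{AD}, where the carrier is a drift. Here the transport has to be produced by diffusion alone.

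We do not determine the threshold for coefficients with more time regularity than $C^{\beta_*}$. In the class $C^{\alpha,\alpha/2}$ our results place it between $q_*$ and $q_*+\frac{2p}{n(n-1)}$. It equals $q_*$ whenever $\beta_*\ge\frac\alpha2$, for instance if $n=p=2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and notion of solution}
Let $\Om\subset\RR^n$ be a bounded open set and $\Om_T=\Om\times(0,T]$. We write $z=(x,t)$, $K_r=(-r,r)^n$, $s'=s/(s-1)$ for an exponent $s$, and
$$
H(z,\xi)=|\xi|^p+a(z)|\xi|^q .
$$
The Carath\'eodory vector field $\mA$ satisfies
\begin{equation}\label{structure}
|\mA(z,v,\xi)|\le C_1\bigl(|\xi|^{p-1}+a(z)|\xi|^{q-1}\bigr),\qquad \mA(z,v,\xi)\cdot\xi\ge C_0H(z,\xi)
\end{equation}
with $0<C_0\le C_1$. The coefficient is measurable and
\begin{equation}\label{coef}
0\le a\le\|a\|_\infty,\qquad |a(x,t)-a(y,t)|\le[a]_\alpha|x-y|^\alpha .
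\end{equation}
We write $a\in C^{\alpha,\beta}$ if in addition $a$ is $\beta$-H\"older continuous in $t$, uniformly in $x$. The \emph{data} are $n,p,q,\alpha,C_0,C_1,\|a\|_\infty,[a]_\alpha$, and $c$ denotes constants that depend only on them. Once a solution is fixed, $\mA$ and $H$ stand for $\mA(z,u,\na u)$ and $H(z,\na u)$. Suprema of solutions are essential suprema. We set
$$
\gamma=\frac pn+\frac\alpha{n-1},\qquad\text{so that}\qquad q_*=p+2\gamma .
$$

\begin{definition}\label{def}
Let $u\in C([0,T];L^2(\Om))\cap L^1(0,T;W^{1,1}(\Om))$ with $H(z,\na u)\in L^1(\Om_T)$. Consider the identity
\begin{equation}\label{chain}
\iint_{\Om_T}\bigl(-\Phi(u)\pa_t\varphi+\mA\cdot\na(\Phi'(u)\varphi)\bigr)\,\d x\d t=0\quad\text{for all }\varphi\in C_0^\infty(\Om\times(0,T)).
\end{equation}
We call $u$ a weak solution to \eqref{eq} if \eqref{chain} holds for $\Phi(s)=s$. We call it an energy solution if \eqref{chain} holds for all $\Phi\in C^2(\RR)$ such that $\Phi''$ has compact support.
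\end{definition}

Since $\mA$ and $\mA\cdot\na u$ are integrable, \eqref{chain} means that for $\zeta\in C_0^\infty(\Om)$ the function $t\mapsto\int\Phi(u)\zeta\,\d x$ is absolutely continuous on $[0,T]$, with
\begin{equation}\label{chain2}
\frac{\d}{\d t}\int_\Om\Phi(u)\zeta\,\d x=-\int_\Om\bigl(\Phi''(u)\zeta\,\mA\cdot\na u+\Phi'(u)\,\mA\cdot\na\zeta\bigr)\,\d x .
\end{equation}
The next lemma uses mollification in space only, as in~\cite{BGS}.

\begin{lemma}\label{lem:chain}
A weak solution is an energy solution if $q\le p+\alpha$, if $\na u\in L^q_{\rm loc}$, or if $a\equiv0$.
\end{lemma}

\begin{proof}
Let the subscript $\eps$ denote mollification in $x$ with an even kernel, and put $w^\eps=(\Phi'(u_\eps)\varphi)_\eps$. From $\pa_tu_\eps=\dv\mA_\eps$ we get
$$
\iint_{\Om_T}\bigl(-\Phi(u_\eps)\pa_t\varphi+\mA\cdot\na w^\eps\bigr)\,\d x\d t=0 .
$$
We have $\na w^\eps\to\na(\Phi'(u)\varphi)$ in $L^p$. Since $\Phi'$ and $\Phi''$ are bounded,
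$$
|\na w^\eps(x,t)|\le C\min\Bigl\{\frac1\eps,\ 1+\fint_{B_{2\eps}(x)}|\na u(y,t)|\,\d y\Bigr\}.
$$
Let $q\le p+\alpha$. Then $a(x,t)\le\inf_{B_{2\eps}(x)}a(\cdot,t)+C\eps^\alpha$ and $\eps^\alpha|\na w^\eps|^q\le C|\na w^\eps|^p$. Jensen's inequality gives $H(z,\na w^\eps)\le C(1+\fint_{B_{2\eps}(x)}H\,\d y)$. In the other two cases the same bound holds with $|\na u|^q$ or $|\na u|^p$ under the integral. Hence $H(z,\na w^\eps)$ is equi-integrable, and by Young's inequality so is $\mA\cdot\na w^\eps$. Vitali's theorem yields \eqref{chain}.
\end{proof}

\subsection{Auxiliary results}
We need an iteration lemma, see~\cite[Lemma 6.1]{Giu}, and a Poincar\'e inequality for functions with small support.

\begin{lemma}\label{lem:iter}
Let $g\colon[0,1]\to[0,\infty)$ be bounded, and suppose that $g(s)\le\frac12g(\bar s)+A(\bar s-s)^{-q}$ whenever $0\le s<\bar s\le1$. Then $g(0)\le c(q)A$.
\end{lemma}

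\begin{lemma}\label{lem:poin}
Let $P\subset\RR^n$ be a cube, $1<s<\infty$ and $f\in W^{1,s}(P)$. If $|\{f\ne0\}|\le m\le\frac12|P|$, then
$$
\int_P|f|^s\,\d x\le c(n,s)\,m^{s/n}\int_P|\na f|^s\,\d x .
$$
\end{lemma}

\begin{proof}
The function $F=|f|^s$ vanishes on half of $P$. By the Sobolev--Poincar\'e inequality, $\|F\|_1\le m^{1/n}\|F\|_{n/(n-1)}\le cm^{1/n}\|\na F\|_1$. Now apply H\"older's inequality.
\end{proof}

\section{Energy bounds}

In this section $u$ is an energy solution and $0<t_1<t_2\le T$. In the Caccioppoli inequality we leave the flux term as it is.

\begin{lemma}\label{lem:cacc}
Let $k\in\RR$, and let $\zeta\ge0$ be smooth, compactly supported in $\Om\times[t_1,t_2]$ and zero at $t=t_1$. Then, with integrals over $\Om\times(t_1,t_2)$,
\begin{multline*}
\sup_{t_1\le t\le t_2}\int_\Om(u-k)_+^2\zeta\,\d x+\iint_{\{u>k\}}H\zeta\,\d x\d t\\
\le c\iint\bigl((u-k)_+|\mA||\na\zeta|+(u-k)_+^2|\pa_t\zeta|\bigr)\,\d x\d t .
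\end{multline*}
\end{lemma}

\begin{proof}
Use \eqref{chain} with convex functions $\Phi$ that vanish on $(-\infty,k]$ and whose second derivatives increase to the indicator of $(k,\infty)$. The claim follows from \eqref{structure} and monotone convergence.
\end{proof}

The second estimate is the two-point estimate. Its right-hand side does not depend on the parameter $\omega$.

\begin{lemma}\label{lem:two}
Let $\mu>0$ and $D\ge1$, and let $I$ be an interval of length at most $4\mu$. Let $\chi\in C^2(\RR;[0,1])$ be supported in $I$, with $|\chi'|\le D/\mu$ and $|\chi''|\le D^2/\mu^2$. Let $\zeta\in C_0^\infty(\Om;[0,1])$, and suppose that the sets $A(t)=\{x\in\supp\zeta:u(x,t)\in I\}$ satisfy $|A(t)|\le m$ for $t\in[t_1,t_2]$. For $\omega>0$ put
$$
W_\omega(x,t)=\int_{\{y:\,|u(x,t)-u(y,t)|\le2\omega\}}\chi(u(y,t))\zeta(y)\,\d y .
$$
Then
\begin{multline*}
\frac1\omega\int_{t_1}^{t_2}\!\!\int_\Om W_\omega\,\chi(u)\zeta H\,\d x\d t\\
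\le cm\Bigl(\mu|A(t_1)|+\int_{t_1}^{t_2}\!\!\int_{A(t)}\Bigl(\frac{D^2}{\mu}H+D|\mA||\na\zeta|\Bigr)\d x\d t\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}
For $\Psi\in C_0^2(\RR^2)$ let
$$
F(t)=\iint_{\Om\times\Om}\Psi(u(x,t),u(y,t))\zeta(x)\zeta(y)\,\d x\d y .
$$
If $\Psi$ is a finite sum of products of functions in $C_0^2(\RR)$, then $F(t_1)-F(t_2)$ is given by \eqref{chain2} and the product rule. Such sums are dense in the $C^2$ norm, and $\mA,\mA\cdot\na u\in L^1$, so the resulting formula extends to all $\Psi$. For symmetric $\Psi$ it reads
\begin{multline}\label{twopoint}
F(t_1)-F(t_2)\\
=2\int_{t_1}^{t_2}\!\!\iint_{\Om\times\Om}\bigl(\pa_1^2\Psi\;(\zeta\,\mA\cdot\na u)(x,t)+\pa_1\Psi\;(\mA\cdot\na\zeta)(x,t)\bigr)\zeta(y)\,\d x\d y\d t,
\end{multline}
where the derivatives of $\Psi$ are evaluated at $(u(x,t),u(y,t))$. We choose
$$
\Psi(s_1,s_2)=\chi(s_1)\chi(s_2)\psi(s_1-s_2),\qquad \psi(s)=\sqrt{s^2+\omega^2}-\omega .
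$$
The function $\psi$ is convex, $0\le\psi(s)\le|s|$, $|\psi'|\le1$, and $\psi''(s)\ge1/(12\omega)$ for $|s|\le2\omega$. Thus $\Psi$ is supported in $I\times I$, and there
$$
0\le\Psi\le4\mu,\qquad|\pa_1\Psi|\le5D,\qquad\pa_1^2\Psi\ge\chi(s_1)\chi(s_2)\psi''(s_1-s_2)-\frac{6D^2}\mu .
$$
In particular $F(t_2)\ge0$ and $F(t_1)\le4\mu m|A(t_1)|$. Insert these bounds and $C_0H\le\mA\cdot\na u\le C_1H$ in \eqref{twopoint}. In the error terms, the integral in $y$ contributes a factor of at most $m$.
\end{proof}

\section{Local boundedness}

The change of variables $u(x_0+Rx,t_0+R^pt)$ preserves our assumptions, with $a$ multiplied by $R^{p-q}$. We may therefore assume that $u$ is an energy solution in a cylinder containing $\overline{K_2}\times[-2,0]$, and it suffices to bound $u$ from above in $K_1\times(-1,0)$. The lower bound follows by considering $-u$. We may also assume that
\begin{equation}\label{sum}
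(n-1)(q-1)>\alpha .
\end{equation}
Indeed, otherwise $q\le2<p+\frac{2p}n$, and we replace $\alpha$ by $0$.

\subsection{The flux between two levels}
Fix $1\le r<R\le2$, $t_1\in[-2,0)$, $k\in\RR$ and $\mu>0$. Put $Q=K_R\times(t_1,0)$ and
$$
v=u-k,\qquad w=\min\{\max\{v,\mu/4\},4\mu\},
$$
$$
\mE=\mu^2\bigl|K_R\cap\{v(\cdot,t_1)>\mu/4\}\bigr|+\iint_{Q\cap\{\mu/4<v<4\mu\}}H\,\d x\d t .
$$
Let $m\in(0,8^{-n}]$ be such that
\begin{equation}\label{m}
\bigl|K_R\cap\{v(\cdot,t)>\mu/4\}\bigr|\le m\quad\text{for all }t\in[t_1,0].
\end{equation}
Lemma~\ref{lem:poin}, applied to $w-\mu/4$ on time slices, gives
\begin{equation}\label{level}
|Q\cap\{v>\mu/2\}|\le cm^{p/n}\mu^{-p}\mE .
\end{equation}

\begin{lemma}\label{lem:flux}
Suppose that \eqref{m} holds and that $\eta=m^\gamma\mu^{q-p}\le1$. Then
$$
\mu\iint_{(K_r\times(t_1,0))\cap\{\mu<v\le2\mu\}}|\mA|\,\d x\d t\le\frac{c}{(R-r)^q}\bigl(m^{\frac1n}+\eta^{\frac1{2q}}\bigr)\mE .
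$$
\end{lemma}

\begin{proof}
Let $\sigma=R-r$. For $s\in[0,1]$ define
$$
K^s=K_{r+s\sigma},\qquad I_s=\bigl(\mu-\tfrac12s\mu,\,2\mu+s\mu\bigr],\qquad D_s=(K^s\times(t_1,0))\cap\{v\in I_s\},
$$
and $g(s)=\mu\iint_{D_s}|\mA|\,\d x\d t$. This is a bounded function of $s$. Fix $0\le s<\bar s\le1$ and write $\rho=\bar s-s$. On $D_s$ we have $v>\mu/2$ and $\na w=\na u$. By H\"older's inequality and \eqref{level},
\begin{equation}\label{pflux}
\mu\iint_{D_s}|\na u|^{p-1}\,\d x\d t\le cm^{1/n}\mE .
\end{equation}

We split the remaining part of the flux according to the size of $a$. Let $h_i=2^im^{1/(n-1)}$, and let $i_0$ be the least integer with $h_{i_0}\ge4m^{1/n}$. Then $i_0\ge1$ and $h_{i_0}<8m^{1/n}\le1$. With $\Lambda=\|a\|_\infty+4\sqrt n\,[a]_\alpha$, put
$$
S_0=\{a\le\Lambda h_0^\alpha\},\qquad S_i=\{\Lambda h_{i-1}^\alpha<a\le\Lambda h_i^\alpha\},\qquad S_\infty=\{a>\Lambda h_{i_0}^\alpha\},
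$$
where $1\le i\le i_0$. If $\alpha=0$, only $S_0$ is nonempty.

For $1\le i\le i_0$, partition $K^s$ into congruent cubes with side length in $[h_i/2,h_i]$, called cubes of generation $i$. Suppose that such a cube $P$ meets $S_i$ at time $t$, or that $i=i_0$ and $P$ meets $S_\infty$ at time $t$. The oscillation of $a(\cdot,t)$ on $P$ is at most $\frac12\Lambda h_{i-1}^\alpha$, so
\begin{equation}\label{comp}
0<\sup_Pa(\cdot,t)\le3\inf_Pa(\cdot,t).
\end{equation}

\emph{Small values of $a$.} Let $0\le i\le i_0$, and let $G\subset D_s\cap S_i$ be measurable. H\"older's inequality, \eqref{level} and the identity $h_i^\alpha m^{p/n}\mu^{q-p}=2^{i\alpha}\eta$ give
\begin{equation}\label{holder}
\mu\iint_Ga|\na u|^{q-1}\,\d x\d t\le c\Bigl(\iint_GH\,\d x\d t\Bigr)^{1/q'}\bigl(2^{i\alpha}\eta\,\mE\bigr)^{1/q}.
\end{equation}
In particular, the contribution of $D_s\cap S_0$ is at most $c\eta^{1/q}\mE$.

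\emph{Large values of $a$.} Let $P$ be a cube of generation $i_0$ that meets $S_\infty$ at time $t$. Since $|P|\ge2m$, Lemma~\ref{lem:poin} shows that
$$
|P\cap\{v(\cdot,t)>\mu/2\}|\le cm^{q/n}\mu^{-q}\int_P|\na w|^q\,\d x .
$$
We use H\"older's inequality and \eqref{comp} on $P$, sum over the cubes and integrate in time. This gives
\begin{equation}\label{large}
\mu\iint_{D_s\cap S_\infty}a|\na u|^{q-1}\,\d x\d t\le cm^{1/n}\mE .
\end{equation}

\emph{Intermediate values of $a$.} By \eqref{sum} we can fix $\eps>0$ such that $(n-1-\eps)(q-1)>\alpha$. For $1\le i\le i_0$ let
$$
\Gamma=\eta^{-\frac1{2q}},\qquad\omega_i=\frac{\rho\mu}8\min\{1,\Gamma2^{\eps i}h_i\}.
$$
Given a cube $P$ of generation $i$ and a time $t$, let $w_P$ be the mean of $w(\cdot,t)$ over $P$. Let $G_P(t)$ be the set $\{x\in P:|w(x,t)-w_P|\le\omega_i\}$ if its measure is at least $\frac12|P|$, and the empty set otherwise. Let $G_i$ be the set of points $(x,t)$ with $x\in G_P(t)$ for some cube $P$ of generation $i$.

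Let $P$ meet $S_i$ at time $t$. Whether or not $G_P(t)$ is empty, the inequalities of Chebyshev and Poincar\'e give
$$
|P\setminus G_P(t)|\le2|P\cap\{|w-w_P|>\omega_i\}|\le c\Bigl(\frac{h_i}{\omega_i}\Bigr)^q\int_P|\na w|^q\,\d x .
$$
By H\"older's inequality and \eqref{comp},
$$
\int_{P\setminus G_P(t)}a|\na w|^{q-1}\,\d x\le c\frac{h_i}{\omega_i}\int_Pa|\na w|^q\,\d x .
$$
Consequently
\begin{equation}\label{bad}
\begin{split}
\sum_{i=1}^{i_0}\mu\iint_{(D_s\cap S_i)\setminus G_i}a|\na u|^{q-1}\,\d x\d t
&\le\frac{c\,\mE}{\rho}\sum_{i=1}^{i_0}\max\{h_i,\Gamma^{-1}2^{-\eps i}\}\\
&\le\frac c\rho\bigl(m^{1/n}+\Gamma^{-1}\bigr)\mE .
\end{split}
\end{equation}

On $G_i$ we use Lemma~\ref{lem:two} with $I=k+I_{\bar s}$ and $\omega=\omega_i$. Choose $\chi=1$ on the closed $\rho\mu/4$-neighborhood of $k+I_s$, with $D=c/\rho$. Choose $\zeta\in C_0^\infty(K^{\bar s})$ with $\zeta=1$ on $K^s$ and $|\na\zeta|\le c/(\rho\sigma)$.

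Let $(x,t)\in D_s\cap G_i$, say $x\in G_P(t)$. Every $y\in G_P(t)$ satisfies
$$
|w(y,t)-v(x,t)|\le2\omega_i\le\rho\mu/4 .
$$
Hence $\mu/4<w(y,t)<4\mu$, so that $w(y,t)=v(y,t)$ and $\chi(u(y,t))=1$. Therefore $W_{\omega_i}(x,t)\ge\frac12|P|\ge h_i^n/c$. Since $mh_i^{1-n}=2^{-(n-1)i}$, Lemma~\ref{lem:two} yields
$$
\iint_{D_s\cap G_i}H\,\d x\d t\le\frac{c\,\omega_im}{h_i^n\rho^2\sigma\mu}\bigl(g(\bar s)+\mE\bigr)\le\frac{c\,\Gamma\,2^{-(n-1-\eps)i}}{\rho\sigma}\bigl(g(\bar s)+\mE\bigr).
$$
We insert this in \eqref{holder}. The resulting geometric series converges by the choice of $\eps$, and
\begin{equation}\label{good}
\sum_{i=1}^{i_0}\mu\iint_{D_s\cap S_i\cap G_i}a|\na u|^{q-1}\,\d x\d t\le c\Bigl(\frac{\Gamma(g(\bar s)+\mE)}{\rho\sigma}\Bigr)^{1/q'}(\eta\,\mE)^{1/q}.
\end{equation}

\emph{Conclusion.} By Young's inequality, the right-hand side of \eqref{good} is at most
$$
\tfrac12g(\bar s)+c(\rho\sigma)^{-q}\bigl(\Gamma^{q-1}\eta+\Gamma\eta^{1/q}\bigr)\mE,
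$$
and this remains true after it is multiplied by $C_1$. Each of $\eta^{1/q}$, $\Gamma^{-1}$, $\Gamma^{q-1}\eta$ and $\Gamma\eta^{1/q}$ is at most $\eta^{1/(2q)}$. Thus \eqref{structure} and \eqref{pflux}--\eqref{good} give
$$
g(s)\le\tfrac12g(\bar s)+\frac{c}{(\bar s-s)^q\sigma^q}\bigl(m^{\frac1n}+\eta^{\frac1{2q}}\bigr)\mE .
$$
Lemma~\ref{lem:iter} completes the proof.
\end{proof}

\subsection{Recursive argument}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $M\ge1$, $k_j=(2-2^{-j})M$, $r_j=1+2^{-j}$ and $Q_j=K_{r_j}\times(-r_j,0)$. Define
$$
Y_j=\sup_{-r_j\le t\le0}\int_{K_{r_j}}(u-k_j)_+^2\,\d x+\iint_{Q_j\cap\{u>k_j\}}H\,\d x\d t
$$
and $X_j=M^{-\vartheta}Y_j$, where
$$
\vartheta=\min\Bigl\{2-\frac{q-p}\gamma,\ n+2-\frac{2n}p\Bigr\}.
$$
Then $0\le\vartheta<2$, and $\vartheta>0$ if $q<q_*$. We may assume that every $Y_j$ is positive, since otherwise $u\le2M$ in $K_1\times(-1,0)$.

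Fix $j$. We use the setting of the previous subsection with $k=k_j$, $R=r_j$, $r=\frac12(r_j+r_{j+1})$, $t_1=-r_j$ and, for $l=0,1,\dots$,
$$
\mu_l=2^l(k_{j+1}-k_j)=2^{l-j-1}M,\qquad m_l=16\,Y_j\mu_l^{-2}.
$$
Then \eqref{m} holds by Chebyshev's inequality. Let $\mE_l$ and $\eta_l$ be the corresponding quantities. The intervals $(\mu_l/4,4\mu_l)$ have bounded overlap, and the sum of $\mu_l^2$ over all $l$ with $\mu_l<4v$ is at most $cv_+^2$. Hence $\sum_l\mE_l\le cY_j$. Since $\mu_l\ge2^{-j-1}M$ and $q-p\le2\gamma$, we also have
$$
m_l\le4^{j+3}X_j,\qquad\eta_l\le(4^{j+3}X_j)^\gamma,\qquad\mu_l^{2-p}m_l^{p/n}\le c^{\,j+1}X_j^{p/n}.
$$

Suppose that
\begin{equation}\label{small}
4^{j+3}X_j\le8^{-n}.
\end{equation}
Then Lemma~\ref{lem:flux} and \eqref{level} apply for every $l$. The set $\{u>k_{j+1}\}$ is the union of the sets $\{\mu_l<v\le2\mu_l\}$, and on each of them $(u-k_{j+1})_+\le2\mu_l$. Lemma~\ref{lem:cacc} therefore gives
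\begin{align*}
Y_{j+1}&\le c2^j\iint_{K_r\times(-r_j,0)}\bigl((u-k_{j+1})_+|\mA|+(u-k_{j+1})_+^2\bigr)\,\d x\d t\\
&\le c2^{(q+1)j}\sum_l\bigl(m_l^{\frac1n}+\eta_l^{\frac1{2q}}+\mu_l^{2-p}m_l^{\frac pn}\bigr)\mE_l .
\end{align*}
With $\nu=\min\{\frac1n,\frac\gamma{2q}\}$ and some $B\ge4$ depending on the data, we conclude that
$$
X_{j+1}\le cB^jX_j^{1+\nu}.
$$
There is thus $\delta_0>0$, depending on the data, with the following property. If $X_0\le\delta_0$, then by induction \eqref{small} holds and $X_j\le B^{-j/\nu}X_0$ for all $j$. In this case $u\le2M$ in $K_1\times(-1,0)$.

It remains to choose $M$. The functions $u(\cdot,t)$, $-2\le t\le0$, form a compact subset of $L^2(K_2)$, and $H$ is integrable. Hence $Y_0\to0$ as $M\to\infty$, and $X_0\le\delta_0$ for large $M$. If $q<q_*$, we can take $M=(1+E/\delta_0)^{1/\vartheta}$, where $E=\sup_t\int_{K_2}u^2\,\d x+\iint_{Q_0}H\,\d x\d t$. This gives the stated estimate.
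\end{proof}

\section{Unbounded solutions}

\subsection{A layered profile}
In this subsection constants depend only on $n$. Let $d=n-1$ and $\TT^d=\RR^d/\ZZ^d$. Given an integer $L\ge1$, put $h=2^{-L}$ and $N=h^{-d}$. For $k=0,\dots,L$ let
$$
\ell_k=2^{-kd},\qquad h_k=2^{-k(d-1)}h,\qquad n_k=Nh_k=(\ell_k/h_k)^{d-1}.
$$
Note that $h_k\le\ell_k$, that $\ell_L=h_L=1/N$, and that $n_k$ is an integer dividing $N$.

Let $\mathcal G_k\subset\TT^d$ be the union of the lines parallel to the axes through the points of $\ell_k\ZZ^d$. Let $\delta_k(y)$ be the distance from $y$ to $\mathcal G_k$ in the maximum norm. The veins of generation $k$ form the set $T_k=\{\delta_k\le h_k\}$. In particular $T_L=\TT^d$.

\begin{lemma}\label{lem:tree}
For every $f\in W^{1,1}(\TT^d)$ there is a constant $\bar f$ such that
$$
\int_{\TT^d}|f-\bar f|\,\d y\le cN\sum_{k=0}^L\ell_kh_k\int_{T_k}|\na f|\,\d y .
$$
\end{lemma}

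\begin{proof}
For $y_0\in\ell_k\ZZ^d$, define $f_k$ on the cell $y_0+[0,\ell_k)^d$ as the mean of $f$ over $y_0+(-h_k,h_k)^d$. Then $\bar f=f_0$ is constant. Poincar\'e's inequality gives $\|f-f_L\|_1\le c\ell_L\|\na f\|_1$, and $\ell_L=N\ell_Lh_L$.

Let $k<L$, and let $y_1\in\ell_{k+1}\ZZ^d$ lie in the cell of $y_0\in\ell_k\ZZ^d$. We slide the cube $y_1+(-h_{k+1},h_{k+1})^d$ along at most $d$ segments of $\mathcal G_{k+1}$ until its center is $y_0$. Then we use Poincar\'e's inequality in $y_0+(-h_k,h_k)^d$. Since $h_{k+1}=2^{1-d}h_k$, this gives
$$
|f_{k+1}(y_1)-f_k(y_0)|\le ch_k^{1-d}\int_{(T_k\cup T_{k+1})\cap(y_0+[-2\ell_k,2\ell_k]^d)}|\na f|\,\d y .
$$
Summing over the cells, we obtain
$$
\|f_{k+1}-f_k\|_1\le c\ell_k^dh_k^{1-d}\int_{T_k\cup T_{k+1}}|\na f|\,\d y .
$$
Here $\ell_k^dh_k^{1-d}=N\ell_kh_k\le cN\ell_{k+1}h_{k+1}$. The lemma follows by summing over $k$.
\end{proof}

Let $g^k=\min\{h_k,(2h_k-\delta_k)_+\}$. This function is $1$-Lipschitz and equals $h_k$ on $T_k$. The function $g=\sum_kg^k$ will be the thickness of a shell, and $g\ge1/N$. The next lemma stacks $N$ such shells.

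\begin{lemma}\label{lem:stack}
There are points $y_0,\dots,y_{N-1}\in\TT^d$, a number $\kappa$ with $\frac1{cL^2}\le\kappa\le\frac1{L+1}$, and $1$-Lipschitz functions $F_0,\dots,F_N$ on $\TT^d$ such that $F_0=0$, $F_N=1$ and
$$
F_{j+1}-F_j\ge\kappa g_j,\qquad\text{where}\quad g_j=g(\cdot-y_j).
$$
\end{lemma}

\begin{proof}
Choose the $y_j$ independently and uniformly at random. For each $k$, split $\{0,\dots,N-1\}$ into consecutive blocks of length $n_k$. Given $k$, a block and $y\in N^{-1}\ZZ^d$, let $Z$ be the number of indices $j$ in the block with $\delta_k(y-y_j)\le3h_k$. Since $|\{\delta_k\le3h_k\}|\le c/n_k$, the expectation of $e^Z$ is at most $(1+c/n_k)^{n_k}\le e^c$. There are at most $(L+1)N^{d+1}\le e^{cL}$ choices of $k$, the block and $y$. Hence there are $A=A(n)\ge1$ and points $y_j$ such that $Z\le AL$ for all these choices.

As $1/N\le h_k$, it follows that every point of $\TT^d$ lies in the supports of at most $AL$ of the functions $g^k(\cdot-y_j)$ from one block. Any partial sum of these functions is therefore $AL$-Lipschitz and at most $ALh_k$. Put $\kappa=(AL(L+1))^{-1}$ and
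$$
F_j=\kappa\sum_{k=0}^L\Bigl(ALh_k\lfloor j/n_k\rfloor+\sum_{n_k\lfloor j/n_k\rfloor\le i<j}g^k(\cdot-y_i)\Bigr).
$$
These functions are $1$-Lipschitz, and $F_N=1$ because $Nh_k=n_k$. When $j$ increases by one, the $k$-th term increases by $g^k(\cdot-y_j)$ inside a block, and by at least this amount at the end of a block.
\end{proof}

\begin{lemma}\label{lem:profile}
There are a compact set $\Sigma\subset B_1$ and a Lipschitz function $\phi\colon\RR^n\to[0,1]$, supported in $B_1$, with the following properties. The function $\phi$ is locally constant outside $\Sigma$, $|\na\phi|\le cL^2$, and $\int\phi^2\,\d x\ge1/c$. For every $w\in W^{1,1}(B_1)$,
\begin{equation}\label{profile}
\Bigl|\int_{B_1}w\,\pa_1\phi\,\d x\Bigr|\le c\int_{B_1}\Bigl(L^5\min\Bigl\{1,\frac{\dist(x,\Sigma)}h\Bigr\}+\frac1N\Bigr)|\na w|\,\d x .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth embedding of $\TT^d\times[-1,2]$ into $B_1$, that is, a collar of an embedded torus. We denote the collar coordinates by $(y,s)$ and arrange that $s$ increases outwards. The embedding is bi-Lipschitz. Define the insulating layers and the cores of the shells by
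$$
\Sigma_j=\Bigl\{F_j\le s\le F_j+\frac\kappa{4N}\Bigr\},\qquad C_j=\Bigl\{F_j+\frac12\kappa g_j<s<F_j+\frac34\kappa g_j\Bigr\},
$$
for $0\le j<N$. They lie in the sets $V_j=\{F_j\le s<F_{j+1}\}$, which are disjoint. Let $\Sigma=\bigcup_j\Sigma_j$. Since the $F_j$ are $1$-Lipschitz and $g_j\ge1/N$,
\begin{equation}\label{core}
\dist(x,\Sigma)\ge\kappa g_j(y)/c\quad\text{for }x=(y,s)\in C_j .
\end{equation}

Let $\phi_j$ be $1$ in the region enclosed by $\Sigma_j$, $0$ in the exterior region, and affine in $s$ across $\Sigma_j$. Then $|\na\phi_j|\le cN/\kappa$. The function $\phi=\frac1N\sum_j\phi_j$ has the first three properties.

It suffices to prove \eqref{profile} for smooth $w$. Let $f^j(y)$ be the mean of $w(y,\cdot)$ over the fiber $C_j(y)=\{s:(y,s)\in C_j\}$. For any constant $c_j$,
\begin{equation}\label{onelayer}
\begin{split}
\Bigl|\int w\,\pa_1\phi_j\,\d x\Bigr|&\le\frac{cN}\kappa\int_{\Sigma_j}|w-c_j|\,\d x\\
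&\le c\int_{\TT^d}|f^j-c_j|\,\d y+c\int_{V_j}|\na w|\,\d x .
\end{split}
\end{equation}
Since $F_j$ and $\kappa g_j$ are $1$-Lipschitz,
$$
|\na f^j(y)|\le\frac c{\kappa g_j(y)}\int_{C_j(y)}|\na w|\,\d s .
$$
For $y\in y_j+T_k$ we have $g_j(y)\ge h_k$. By \eqref{core}, for $x$ in the fiber over such a point,
$$
\ell_k\le\frac{h_k}h\le\frac c\kappa\min\Bigl\{1,\frac{\dist(x,\Sigma)}h\Bigr\}.
$$
Lemma~\ref{lem:tree}, translated by $y_j$, now provides $c_j$ such that
$$
\int_{\TT^d}|f^j-c_j|\,\d y\le\frac{cN(L+1)}{\kappa^2}\int_{C_j}\min\Bigl\{1,\frac{\dist(x,\Sigma)}h\Bigr\}|\na w|\,\d x .
$$
Insert this in \eqref{onelayer}, sum over $j$ and divide by $N$.
\end{proof}

\subsection{Transport of a peak}
From now on we assume (i) or (ii) of Theorem~\ref{thm2}. In particular $q>2$. We work on the torus $X=\RR^n/(8\ZZ)^n$, and constants depend on $n,p,q,\alpha$.

Suppose that on a compact time interval $a$ is bounded, and either bounded away from zero or identically zero. By the theory of monotone operators~\cite[Chapter 2]{Li}, equation \eqref{model} then has a unique solution $w$ on $X$ for every initial value in $L^2(X)$. It is continuous in time with values in $L^2(X)$, and $\na w$ belongs to $L^q$ in the first case and to $L^p$ in the second. The comparison principle holds, and so does the energy identity $\frac{\d}{\d t}\|w\|_2^2=-2\int_XH(z,\na w)\,\d x$.

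\begin{lemma}\label{lem:pulse}
For every $\delta\in(0,\frac12)$ there are $\tau\in(0,\delta)$, $e_0>0$, a function $b\colon X\times\RR\to[0,1]$ and $0\le w_0\in L^2(X)$ with the following properties.
\begin{enumerate}
\item[(a)] $b=0$ for $|t|\ge\delta$. The $C^\alpha$ seminorm of $b$ in $x$ and its $C^\beta$ seminorm in $t$ are at most $3$.
\item[(b)] $w_0=0$ in $B_2$, and $\|w_0\|_2\le\delta$.
\item[(c)] Let $e\colon[0,\tau]\to(0,e_0]$ be continuous, and let $w$ solve \eqref{model} with $a=b+e(t)$ and $w(\cdot,0)=w_0$. Then $\sup_{B_\delta\times(0,\tau)}w\ge1/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\alpha=0$ we use the convention $0^0=0$. We denote the flux of $w$ by $\mA$.

\emph{Case} (i). Fix $\eps>0$ so small that $\eps<\frac n2$, that $p+\frac n2(p-2)+(3-p)\eps>0$, and that
$$
\Delta=(q-p)\Bigl(\frac n2-\eps\Bigr)-p-3\eps-\alpha\,\frac{n+\eps}{n-1}>0 .
$$
This is possible because $p>\frac{2n}{n+2}$ and $q>q_*$. For large $L$, take $\phi$ and $\Sigma$ from Lemma~\ref{lem:profile}, and define
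$$
r=N^{-\frac1{1+\eps}},\qquad M=r^{\eps-\frac n2},\qquad\tau=M^{2-p}r^{p+\eps},\qquad\varrho=rh=r^{\frac{n+\eps}{n-1}}.
$$
As $L\to\infty$, we have $r,\tau\to0$ and $M\to\infty$, and $L\le c\log(1/r)$. With $x(t)=(3t/\tau-3,0,\dots,0)$, put
$$
U(x,t)=M\phi\Bigl(\frac{x-x(t)}r\Bigr),\qquad w_0=U(\cdot,0),
$$
$$
b(x,t)=r^{2\eps}\min\Bigl\{\dist(x,x(t)+r\Sigma),\ \bigl(\varrho-\tau^{-1}\dist(t,[0,\tau])\bigr)_+\Bigr\}^\alpha .
$$
The $C^\alpha$ seminorm of $b$ in $x$ is at most $1$, and
$$
|b(x,t)-b(x,s)|\le r^{2\eps}\min\{\varrho,3|t-s|/\tau\}^\alpha\le3r^{2\eps}\varrho^{\alpha-\beta}\tau^{-\beta}|t-s|^\beta .
$$
The definition of $\beta_*$ gives $\varrho^{\alpha-\beta}\tau^{-\beta}\le r^{-2\eps}$. Moreover, $\|U(\cdot,t)\|_2^2$ is independent of $t$ and comparable to $E=M^2r^n=r^{2\eps}$. Thus (a) and (b) hold for large $L$.

By the energy identity, $\iint H(z,\na w)\,\d x\d t\le cE$. Here and below, the integrals are over $X\times(0,\tau)$. Testing the equation with $U$, we get
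\begin{equation}\label{test}
\int_XwU\,\d x\Big|_{t=0}^{t=\tau}=\iint w\,\pa_tU\,\d x\d t-\iint\mA\cdot\na U\,\d x\d t .
\end{equation}
We show that the right-hand side is $o(E)$ as $L\to\infty$.

Since $b=0$ almost everywhere on $\{\na U\ne0\}$, H\"older's inequality gives
$$
\iint|\mA||\na U|\,\d x\d t\le cE^{1/p'}\|\na U\|_p+cE^{1/q'}e_0^{1/q}\|\na U\|_q .
$$
The first term is at most $cL^2E(M^{p-2}r^{-p}\tau)^{1/p}=cL^2r^{\eps/p}E$. We choose $e_0=e_0(L)$ so that the second is at most $rE$.

Let $\omega=\min\{1,\dist(x,x(t)+r\Sigma)/\varrho\}$. Since $\pa_tU=-3\tau^{-1}\pa_1U$, the scaled version of \eqref{profile} gives
$$
\Bigl|\iint w\,\pa_tU\,\d x\d t\Bigr|\le\frac{cM}\tau\int_0^\tau\!\!\int_{B_r(x(t))}\Bigl(L^5\omega+\frac1N\Bigr)|\na w|\,\d x\d t .
$$
For $0\le t\le\tau$ we have $a\ge r^{2\eps}\varrho^\alpha\omega^q$. By H\"older's inequality, the right-hand side is at most
\begin{multline*}
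\frac{cM}\tau\Bigl(L^5\Bigl(\frac E{r^{2\eps}\varrho^\alpha}\Bigr)^{1/q}(r^n\tau)^{1/q'}+\frac1NE^{1/p}(r^n\tau)^{1/p'}\Bigr)\\
=cE\Bigl(L^5\Bigl(\frac{M^{2-q}}{\tau r^{2\eps}\varrho^\alpha}\Bigr)^{1/q}+\frac1N\Bigl(\frac{M^{2-p}}\tau\Bigr)^{1/p}\Bigr)=cE\bigl(L^5r^{\Delta/q}+r^{\eps/p'}\bigr).
\end{multline*}

Thus \eqref{test} implies $\int_X(wU)(\cdot,\tau)\,\d x\ge E/c$ for large $L$. As $U(\cdot,\tau)$ is supported in $B_r$ and bounded by $M$, it follows that $\sup_{B_r}w(\cdot,\tau)\ge M/c$. Continuity in $L^2$ gives (c).

\emph{Case} (ii). Here one straight channel suffices. Write $x=(x_1,x')$, let $Z_s=\{x\in X:|x'|<s\}$, and set
$$
M=r^{\eps-\frac{n-1}2},\qquad\tau=M^{2-p}r^{p+\eps},\qquad b=\bigl(r-|x'|-\dist(t,[0,\tau])^{1/2}\bigr)_+^\alpha .
$$
By (ii) we can fix $\eps>0$ such that $M\to\infty$, $\tau\to0$ and $M^{q-p}r^{p+\alpha+\eps}\to\infty$ as $r\to0$. Let $w_0$ be $M$ times the indicator of $Z_r\cap\{|x_1+3|<\frac12\}$. Then (a) and (b) hold for small $r$. Moreover, $0\le w\le M$ and $\iint H(z,\na w)\,\d x\d t\le cM^2r^{n-1}$.

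Fix $\theta=\theta(n)\in(0,1)$ with $|Z_{(1+\theta)r}\setminus Z_{(1-\theta)r}|\le|Z_r|/32$. We test the equation with a function $\zeta(x')$ that takes values in $[0,1]$, equals $1$ on $Z_r$, vanishes outside $Z_{(1+\theta)r}$ and satisfies $|\na\zeta|\le c/r$. Then $b=0$ where $\na\zeta\ne0$. As in Case (i), for small $e_0$ the integral $\int w\zeta\,\d x$ changes by at most $cMr^{n-1}r^{\eps/p}$ during $[0,\tau]$. Its initial value is $M|Z_r|/8$. Hence, for small $r$, the mean of $w(\cdot,t)$ over $Z=Z_{(1-\theta)r}$ is at least $M/16$ for all $t\in[0,\tau]$.

On $Z$ we have $a\ge(\theta r)^\alpha$. So there is $t\in(0,\tau)$ with
$$
\fint_Z|\na w(\cdot,t)|^q\,\d x\le\frac{cM^2}{\tau r^\alpha}=o(M^q).
$$
At this time the means of $w$ over the cross sections of $Z$ differ from each other by $o(M)$. In particular $\sup_{B_{2r}}w(\cdot,t)\ge M/20$ for small $r$, which gives (c).
\end{proof}

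\subsection{Superposition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $j\ge1$ let $t_j=-2^{-j}$ and $\delta_j=\exp(-4^j)$. Let $\tau_j$, $e_j$, $b_j$ and $w_j$ be given by Lemma~\ref{lem:pulse} with $\delta=\delta_j$. Choose a Lipschitz function $e(t)$ that vanishes for $t\ge0$, satisfies $0<e(t)\le\exp(1/t)$ for $t\in[-1,0)$, and satisfies $e\le e_j$ on $[t_j,t_j+\tau_j]$. Put
$$
a(x,t)=e(t)+\sum_jb_j(x,t-t_j).
$$
The terms of the sum live on disjoint time intervals, so $a\in C^{\alpha,\beta}$. Furthermore,
\begin{equation}\label{flat}
\int_s^0\sup_Xa(\cdot,t)\,\d t=O(|s|^k)\quad\text{as }s\uparrow0,\text{ for every }k .
\end{equation}

Let $u=0$ for $t<t_1$. On $[t_j,t_{j+1})$ let $u$ solve \eqref{model} with the initial value $u(\cdot,t_j-)+w_j$. Then $u\ge0$, and the energy identity gives
$$
\|u(\cdot,t)\|_2\le\sum_j\delta_j,\qquad\iint_{X\times(-1,0)}H\,\d x\d t<\infty .
$$
By the comparison principle and Lemma~\ref{lem:pulse}(c), the supremum of $u$ over $B_{\delta_j}\times(t_j,t_j+\tau_j)$ is at least $1/\delta_j$. Thus $u$ is unbounded near $(0,0)$. The jumps $w_j$ vanish in $B_2$, so $u$ is continuous on $[-1,0)$ with values in $L^2(B_2)$.

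We claim that $u(\cdot,t)$ converges in $L^2(X)$ as $t\uparrow0$. For $\psi\in C^\infty(X)$, Young's inequality gives
$$
\frac{\d}{\d t}\|u-\psi\|_2^2\le2\int_XH(z,\na\psi)\,\d x
$$
between the jumps. Hence, for $s<t<0$,
\begin{equation}\label{cauchy}
\|u(\cdot,t)-\psi\|_2\le\|u(\cdot,s)-\psi\|_2+\Bigl(2\iint_{X\times(s,0)}H(z,\na\psi)\,\d z\Bigr)^{1/2}+\sum_{t_j>s}\delta_j .
\end{equation}
Since $\na u\in L^p$, there are $s_i\uparrow0$ with $|s_i|\,\|\na u(\cdot,s_i)\|_p^p\to0$. Let $\psi_i$ be the mollification of $u(\cdot,s_i)$ at the scale $|s_i|^A$. With $\theta=\min\{1,1+\frac n2-\frac np\}>0$ and $A=1/\theta$, the Sobolev--Poincar\'e inequality gives
$$
\|u(\cdot,s_i)-\psi_i\|_2\le c|s_i|^{A\theta}\|\na u(\cdot,s_i)\|_p\to0 .
$$
Also $|s_i|\,\|\na\psi_i\|_p^p\to0$, and $\|\na\psi_i\|_\infty$ is bounded by a fixed negative power of $|s_i|$. By \eqref{flat}, the right-hand side of \eqref{cauchy} with $s=s_i$ and $\psi=\psi_i$ tends to zero. This proves the claim.

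We continue $u$ to $0\le t\le1$, where $a=0$, by solving \eqref{model} with this limit as the initial value. Then $u\in C([-1,1];L^2(B_2))$ and $H$ is integrable. By Lemma~\ref{lem:chain}, identity \eqref{chain2} holds for $\zeta\in C_0^\infty(B_2)$ on each of the intervals $(-1,t_1)$, $(t_j,t_{j+1})$ and $(0,1)$. The function $\int\Phi(u)\zeta\,\d x$ is continuous and the right-hand side of \eqref{chain2} is integrable, so the identity holds on $(-1,1)$. Hence $u$ is an energy solution in $B_2\times(-1,1]$. By construction, $\na u\in L^q$ up to every negative time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $q\le p+\alpha$, weak solutions are energy solutions by Lemma~\ref{lem:chain}. If $q\le q_*$, they are locally bounded by Theorem~\ref{thm1}. If $n\le2+\frac{2p}\alpha$, then $\alpha\le\frac{2(p+\alpha)}n\le q_*-p$, so that $q\le q_*$.

By~\cite[Theorem 1.1]{KMS}, bounded weak solutions with $\na u\in L^q$ are locally H\"older continuous in our range; we take $p>2$ because the constants in that proof involve $1/(p-2)$. The condition $\na u\in L^q$ is used there only to derive the Caccioppoli and logarithmic estimates~\cite[Lemmas 3.1 and 3.2]{KMS}. For a bounded energy solution these follow by the same computations from \eqref{chain}, with $\Phi$ approximating the square of the truncation or of the logarithmic function. This proves the first claim.

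If $n>3+\frac{2p}\alpha$, then $\alpha>\frac{2(p+\alpha)}{n-1}$, and the second claim follows from Theorem~\ref{thm2}(ii).
\end{proof}

\end{document}
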